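\documentclass[pre,aps,onecolumn]{revtex4}
\usepackage{amsthm}
\usepackage{amsmath}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\sd}{\operatorname{sd}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\av}[1]{\langle #1\rangle}
\begin{document}

\title{Global Synchronization of Coupled Map Lattices beyond the Lipschitz Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A coupled map lattice is known to synchronize from all initial states if $\rho\sup|f'|<1$, where $f$ is the site map and $\rho$ is the transverse spectral radius of the coupling. Here $\sup|f'|$ is replaced by a constant that works on every graph. On a compact interval it is strictly smaller unless $f$ has an entire orbit of maximal slope. For $f(x)=1-ax^2$ with $1\le a\le1.44$ the constant is computed exactly and shown to be the best possible, and explicit bounds are given for larger $a$. For $a=2$ the best criterion for networks of size $N$ is $4\rho<1+\Theta(\log\log N/\log N)$, and the coefficient is determined for global coupling. Large globally coupled lattices are shown to have unsynchronized attractors whenever the coupling strength lies between $1/2$ and $3/4$.
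\end{abstract}

\maketitle

\section{Introduction}

Chaotic units that interact strongly enough can forget their initial differences and move together \cite{piks}. Coupled map lattices (CMLs) are a standard setting in which to ask how much interaction this takes \cite{kan90}. The question has a local form, about small perturbations of a synchronized state, and a global form, about arbitrary initial states.

Jost and Joy \cite{jj} treated both forms on arbitrary undirected graphs. In terms of the number $\rho$ defined in Sec.~II, their local condition is $\rho e^{\mu_0}<1$, where $\mu_0$ is the Lyapunov exponent of the site map $f$. Their global theorem requires
\begin{equation}
\rho\,\sup|f'|<1. \label{jj}
\end{equation}
The two are far apart. For globally coupled maps $1-2x^2$ with coupling strength $\epsilon\le1$, they read $\epsilon>1/2$ and $\epsilon>3/4$. The simulations in \cite{jj} synchronized from random initial states as soon as $\epsilon>1/2$.

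Later global criteria admit other norms, nonsymmetric couplings and vector valued maps \cite{luchen,earn,li}. The criteria for general graphs that we know of still combine a worst case bound on the slope of $f$ with a bound on the coupling. More is known in special cases. Lin and Wang constructed Lyapunov functions for logistic maps on rings of four and five sites \cite{lw02,lw11}. Jost and Kolwankar located thresholds for the tent map, for which $e^{\mu_0}=\sup|f'|$ \cite{jk}. In the other direction, local stability on average is compatible with riddled basins \cite{abs}, and bifurcation studies have identified strongly asymmetric clusters as an obstacle to synchronization \cite{pop01,pop02}.

Here we improve (\ref{jj}) on general graphs and ask how far it can be improved. The starting point is that the coupling preserves the spatial mean. To expand the variance at the maximal rate, a lattice must keep its mean where $f$ is steepest, and the dynamics usually prevents this.

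Sections II and III fix the notation and recall the linear theory. In Sec.~IV we replace $\sup|f'|$ by a constant $K(f)$ and characterize when it is smaller. In Sec.~V we estimate $K$ for the quadratic map and find the optimal constant in a range of parameters. Section VI treats the fully chaotic quadratic map, for which the optimal criterion depends on the size of the network. All results are analytical.

\section{The Lattice and its Spectrum}

Consider a finite connected undirected graph in which site $i$ has $n_i$ neighbors. Let $\mathcal Lu(i)=n_i^{-1}\sum_{i'\sim i}u(i')-u(i)$. The CML is
\begin{equation}
u_{n+1}=Af(u_n),\qquad A=1+\epsilon\mathcal L, \label{cml}
\end{equation}
where $f$ acts at each site. We assume that $f$ is a continuously differentiable map of an interval $I$ into itself, with $0<L:=\sup_I|f'|<\infty$. A solution always means a solution with values in $I$. If $0\le\epsilon\le1$, or if $I$ is the real line, every initial state with values in $I$ gives one.

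Give site $i$ the weight $\pi_i=n_i/\sum_{i'}n_{i'}$. The mean $\av{\cdot}$, the standard deviation $\sd$ and the $L^2$ norm $\|\cdot\|$ refer to these weights. Weighted graphs are treated in the same way. We say that the network has \emph{size at most $N$} if all $\pi_i\ge1/N$. For a regular graph one can take for $N$ the number of sites.

The operator $\mathcal L$ is selfadjoint, with eigenvalues $-\lambda_k$, where $0=\lambda_0<\lambda_1\le\lambda_2\le\cdots$. Hence $A$ preserves constants and means, and its norm on functions of mean zero is
$$\rho=\max_{k\ge1}|1-\epsilon\lambda_k|.$$
For global coupling we include self coupling, as in \cite{jj}, so that $Au=(1-\epsilon)u+\epsilon\av u$ and $\rho=|1-\epsilon|$.

With $m_n=\av{u_n}$ and $\sigma_n=\sd u_n$ we have
\begin{equation}
m_{n+1}=\av{f(u_n)},\qquad \sigma_{n+1}\le\rho\,\sd f(u_n). \label{basic}
\end{equation}
The lattice \emph{synchronizes globally} if $\sigma_n\to0$ for every solution. The sufficient conditions of Secs.~IV and V use only (\ref{basic}). They therefore extend to directed or time dependent couplings that preserve constants and the mean, with $\rho$ a bound for the norm on functions of mean zero.

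\section{Linear Stability Analysis}

Along a synchronized orbit $\bar u_n$, the $k$th mode of a small perturbation is multiplied at each step by $(1-\epsilon\lambda_k)f'(\bar u_n)$. This gives the local condition $\rho e^{\mu_0}<1$ of \cite{jj}.

It also shows what an improvement of (\ref{jj}) has to overcome. The linear maps $f(x)=\pm Lx$ rule out any better criterion that depends on $f$ only through $L$. Moreover, the map $1-2x^2$ on $[-1,1]$ has slope $4=L$ at its fixed point $-1$. The corresponding synchronized state is transversally unstable when $4\rho>1$. For this map, no argument that gives a uniform bound $\sigma_n\le C\sigma_0$ can pass $\rho=1/4$. We shall use a Lyapunov function that is singular at the fixed point.

\section{Global Stability Analysis}

Let $X$ be a nonconstant random variable with finitely many values in $I$. Its \emph{gain} is
$$g(X)=\sd f(X)/\sd X.$$
Call $X_0,\dots,X_{n-1}$ a \emph{chain} if $\av{X_{j+1}}=\av{f(X_j)}$ for $j<n-1$. Let $G_n$ be the supremum of $\prod_jg(X_j)$ over all chains of length $n$, or $0$ if there is none. Since $G_{n+k}\le G_nG_k$, we may define
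\begin{equation}
K=K(f)=\lim_{n\to\infty}G_n^{1/n}=\inf_nG_n^{1/n}.
\end{equation}
This number does not depend on any network. By (\ref{basic}), the states of a solution form a chain for as long as they are nonconstant. Thus
\begin{equation}
\sigma_n\le\rho^nG_n\sigma_0. \label{decay}
\end{equation}

To bound $K$ it is enough to find a weight $W$ on $I$, bounded above and away from zero, such that
\begin{equation}
g(X)\,W(\av{f(X)})\le K_0\,W(\av X)\quad\text{for all }X. \label{weight}
\end{equation}
The weights cancel along a chain, so $K\le K_0$. The definition of $K$ is modeled on the joint spectral radius \cite{rota}, and $\log W$ plays the part of a subaction in ergodic optimization \cite{jenk}.

We now compare $K$ with $L$. If $X_0$ takes two values and $X_j=f^j(X_0)$, the product of the gains is the modulus of a difference quotient of $f^n$. Hence
\begin{equation}
G_n\ge\sup|(f^n)'|. \label{lower}
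\end{equation}
For an upper bound let $S(m)=\sup_{x\ne m}|f(x)-f(m)|/|x-m|\le L$. With $m=\av X$ and $m'=\av{f(X)}$ we have $\Var f(X)=\av{(f(X)-f(m))^2}-(m'-f(m))^2$. Therefore
\begin{equation}
g(X)^2\le S(m)^2-\frac{(m'-f(m))^2}{\Var X}, \label{secant}
\end{equation}
and in particular $G_n\le L^n$.

Suppose that $I$ is compact and $K=L$. Then $G_n=L^n$ for every $n$. Fix $n$ and take chains all of whose gains tend to $L$. Along a subsequence their means converge to points $x_0,\dots,x_{n-1}$. The function $S$ is continuous and the variances are bounded, so (\ref{secant}) forces $S(x_j)=L$ and $x_{j+1}=f(x_j)$. A secant has slope $\pm L$ only if $f'=\pm L$ on the whole segment beneath it. Thus $|f'(x_j)|=L$. The nested compact sets $\{x:|f'(f^jx)|=L\text{ for }j<n\}$ are therefore nonempty, and $|f'|=L$ along an entire orbit. Conversely, such an orbit gives $K=L$ by (\ref{lower}).

Finally, every chain with positive gains is a solution for suitable time dependent couplings. Realize the $X_j$ on one finite probability space, put $X_n=f(X_{n-1})$, and let $\rho_j=\sd X_{j+1}/\sd f(X_j)$. Let $A_j$ fix the constants. On functions of mean zero, let it be $\rho_j$ times a selfadjoint isometry (a reflection or the identity) taking the direction of $f(X_j)-\av{f(X_j)}$ to that of $X_{j+1}-\av{X_{j+1}}$. Then $X_{j+1}=A_jf(X_j)$ and $\sigma_n=\sigma_0\prod_j\rho_jg(X_j)$.

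We have proved the following.

\begin{theorem}\label{t1}
(a) The lattice (\ref{cml}) synchronizes globally if
$$\rho\,K(f)<1.$$
The convergence is exponential, with constants depending only on $f$ and $\rho$.

(b) We have $e^{\mu_0}\le K(f)\le\sup|f'|$. If $I$ is compact, then $K(f)=\sup|f'|$ if and only if $|f'|$ is maximal at every point of some orbit of $f$.

(c) $G_n$ is the least constant for which $\sigma_n\le G_n\sigma_0\prod_{j<n}\rho(A_j)$ holds for all time dependent selfadjoint couplings $A_j$ that preserve constants, with entries of either sign.
\end{theorem}

For example, on a compact interval the improvement over (\ref{jj}) is strict whenever $|f'|$ attains its maximum at finitely many points, none of them periodic.

\section{Results for the Quadratic Map}

From now on $f(x)=1-ax^2$ on $I=[-1,1]$, with $1\le a\le2$, so that $L=2a$. The fixed points of $f$ on the real line are $p$ and $-\beta$, and we put
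$$p=\frac{\sqrt{1+4a}-1}{2a},\qquad\beta=\frac{\sqrt{1+4a}+1}{2a},\qquad\delta=\frac{\beta-1}{a}\in[0,1).$$
Note that $\delta=0$ only for $a=2$.

\subsection{A moment inequality}

For nonconstant $X$ with mean $m$ and variance $\sigma^2$, write
$$\mu=|m|,\quad s=\av{X^2},\quad z=\frac{\Var(X^2)}{\sigma^2},\quad V=\frac{1-s}{1-m^2}=1-\frac{\sigma^2}{1-m^2},\quad Y=(s+\delta)V.$$
Then $g(X)=a\sqrt z$ with $z\le4$, and $m'=\av{f(X)}=1-as$.

\begin{lemma}\label{l1}
(i) If $z>1$, there is $y\in[\sqrt z-1,\mu]$ with $1-s=(1-\mu)(1+y)$.

(ii) If $z>1$, then $Y\ge(\sqrt z-1)^2+\delta$. If $z\le1$, then $Y\ge\delta z$.

(iii) If $X$ is a state of a network of size at most $N$, then $Y\ge z/(2N+1)$.
\end{lemma}

\begin{proof}
We may assume $m=\mu$. Since $X^4\le X^2$, we have $z\sigma^2\le s(1-s)$. Division by $1-m^2$ gives $z(1-V)\le sV$, that is,
\begin{equation}
V\ge z/(s+z). \label{V}
\end{equation}

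(i) If $s\ge\mu$, then $s(1-s)\le s-\mu^2=\sigma^2$ and $z\le1$. So $s<\mu$, and $y=(\mu-s)/(1-\mu)$ lies in $(0,\mu]$ and satisfies the identity. The variable $X_*$ with values $1$ and $y$ and mean $\mu$ also has second moment $s$. We use the classical polynomial method for moment bounds \cite{karlin}. The polynomial $(x-y)^2(1-x)(x+1+2y)$ is nonnegative on $I$, vanishes at $1$ and $y$, and equals $-x^4$ plus a quadratic. Hence $\av{X^4}\le\av{X_*^4}$, which gives $z\le(1+y)^2$.

(ii) For $z>1$ we have $s=\mu(1+y)-y$, and so
$$Y=(1+y)\Big(1+y-\frac{1+2y-\delta}{1+\mu}\Big).$$
This expression increases with $\mu$ and equals $y^2+\delta$ at $\mu=y$. For $z\le1$, (\ref{V}) gives $Y\ge z(s+\delta)/(s+1)\ge\delta z$.

(iii) At distinct sites, $(X(i)+X(i'))^2\le2X(i)^2+2X(i')^2\le2Ns$. Since
$$\Var(X^2)=\tfrac12\sum_{i,i'}\pi_i\pi_{i'}(X(i)-X(i'))^2(X(i)+X(i'))^2,$$
we get $s\ge z/(2N)$. By (\ref{V}), $Y\ge sz/(s+z)\ge z/(2N+1)$.
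\end{proof}

\subsection{Explicit bounds for arbitrary coupling}

Take $W(m)=(\beta^2-m^2)^{-\alpha/2}$ with $0\le\alpha\le1$. From $a\beta^2=\beta+1$ and $\beta\ge1$ we obtain
$$\beta^2-m'^2=a^2(s+\delta)(\beta^2-s)\ge a^2Y(\beta^2-m^2).$$
Hence, when $z>0$,
\begin{equation}
g(X)\,W(m')\le a^{1-\alpha}\sqrt z\,Y^{-\alpha/2}\,W(m). \label{step}
\end{equation}
If $a<2$, the weight is bounded. By Lemma \ref{l1}(ii), $\sqrt z\,Y^{-\alpha/2}$ is then at most the maximum of $(1+y)(y^2+\delta)^{-\alpha/2}$ over $0\le y\le1$, and (\ref{weight}) applies.

For a closed formula that includes $a=2$, consider a network of size at most $N$ and choose
\begin{equation}
\nu^2=\max\Big\{\delta,\frac1{2N+1}\Big\},\qquad\alpha=\frac{\log((1+\nu)/2)}{\log\nu}\in(0,1). \label{alpha}
\end{equation}
The concave function $y^\alpha$ agrees with $(1+y)/2$ at $y=\nu$ and at $y=1$. Thus $1+y\le2\max\{y,\nu\}^\alpha$ on $[0,1]$. By Lemma \ref{l1}, $Y\ge\max\{\sqrt z-1,\nu\}^2$ if $z>1$, and $Y\ge\nu^2z$ if $z\le1$. In both cases $\sqrt z\,Y^{-\alpha/2}\le2$. While $\sigma_n>0$, the quantity $\sigma_nW(m_n)$ is therefore multiplied by at most $2a^{1-\alpha}\rho$ per step. Since $W\ge\beta^{-\alpha}$, we obtain:

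\begin{theorem}\label{t2}
(a) For $1\le a<2$ and every $\alpha\in[0,1]$,
$$K\le a^{1-\alpha}\max_{0\le y\le1}\frac{1+y}{(y^2+\delta)^{\alpha/2}}.$$
(b) For $1\le a\le2$ and $\alpha$ as in (\ref{alpha}), every network of size at most $N$ with $2a^{1-\alpha}\rho<1$ synchronizes globally.
\end{theorem}

Consider the two parameter values used in \cite{jj}. For $a=2$ and $N=1000$, part (b) replaces the constant $4$ by $3.54$. For $a=1.9$ we have $\delta=0.01836\ldots$, and we take $\alpha=1/3$ in part (a). The maximum of $(1+y)^6/(y^2+\delta)$ occurs at $y=(1-\sqrt{1-24\delta})/4$ and is less than $65$. Hence $K<3.08$, in place of $3.8$, for networks of every size.

As an application, take a random $d$-regular graph and $\epsilon=1$. By Friedman's theorem \cite{fried}, $\rho\le2\sqrt{d-1}/d+o(1)$ with probability tending to one as the graph grows. For $a=1.9$, condition (\ref{jj}) then gives global synchronization for $d\ge57$. Theorems \ref{t1} and \ref{t2} give it for $d\ge37$.

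\subsection{The optimal constant}

We first find an obstruction. In a globally coupled lattice with $N$ sites, give one site the value $1$ and all others the value $y$. Comparing means and differences shows that this state is an equilibrium if
$$f(y)-y=\frac a{N-1},\qquad\epsilon=1+\frac1{a(1+y)}.$$
For large $N$ the first equation has a solution $y$ that tends to $p$. So no constant below $a(1+p)$ can replace $\sup|f'|$ in (\ref{jj}). In particular $K\ge a(1+p)$. At $a=1.9$ this lower bound exceeds $2.86$.

We now show that it is attained for $1\le a\le1.44$. In this range $5/9\le p<0.62$. Put
$$b=1+2ap(1+p)=3+2p(a-1)\in[3,3.5],\qquad B=b+a-1\in[2a,3a].$$
We need two inequalities for $0\le\mu\le1$ with $f(\mu)\ge0$:
\begin{align}
(1+\mu)(b+f(\mu))&\le(1+p)(b+\mu), \label{i1}\\
(1+\mu)(1+f(\mu))(b-1+af(\mu)^2)&\le(1+p)^2(b+\mu). \label{i2}
\end{align}
In (\ref{i1}) the left side is concave, and by the choice of $b$ the right side is its tangent at $p$.

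For (\ref{i2}) let $x=a\mu^2\in[0,1]$. Since $a\ge B/3$,
$$(1+f(\mu))(b-1+af(\mu)^2)\le2B\Big(1-\frac x2\Big)\Big(1-\frac{x(2-x)}3\Big)\le\frac{2B}{1+7x/6}.$$
The last step holds because the product of the two brackets with $1+7x/6$ is $1-x^2(25-22x+7x^2)/36$. With $Q=2B/[b(1+p)^2]$, it now suffices that $Q(1+\mu)\le1+\mu/b+7a\mu^2/6$. This follows from the discriminant condition
$$(Q-1/b)^2\le\tfrac{14}3\,a(1-Q).$$
To check it, note that $p\ge5/9$ gives
$$Q\le\frac{81}{98}\Big(1+\frac{a-1}{3+10(a-1)/9}\Big).$$
So $Q<0.91$ for $a\le1.3$, and $Q<0.931$ for $a\le1.44$. In both cases $a(1-Q)>0.0897$, and the right side of the condition exceeds $0.418$. Since $0<Q-1/b<0.931-2/7$, the left side is below $0.417$. This proves (\ref{i2}).

Now define the even weight, increasing in $|m|$,
$$W(m)=\max\Big\{b+|m|,\ \frac{(1+|m|)(b-1+am^2)}{1+p}\Big\}.$$
We verify $\sqrt z\,W(m')\le(1+p)W(m)$, which is (\ref{weight}) with $K_0=a(1+p)$.

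If $m'\ge0$, then $m'\le f(\mu)$, and $\sqrt z\le1+\mu$ by Lemma \ref{l1}(i). The claim follows from (\ref{i1}) and (\ref{i2}).

If $m'<0$, then $|m'|\le a-1\le p$, so $W(m')=b+|m'|\le B$. For $z\le1$ we use $B\le(1+p)b$. For $z>1$, Lemma \ref{l1}(i) gives
$$\sqrt z\,W(m')\le(1+y)\big[B-a(1-\mu)(1+y)\big].$$
The right side increases in $y\in[0,\mu]$ because $B\ge2a$. At $y=\mu$ it equals $(1+\mu)(b-1+a\mu^2)\le(1+p)W(m)$. This completes the proof of the next result.

\begin{theorem}\label{t3}
For $1\le a\le1.44$,
$$K=a(1+p)=a+\tfrac12\big(\sqrt{1+4a}-1\big).$$
Every lattice with $\rho K<1$ synchronizes globally. This statement fails for every smaller constant, already among globally coupled lattices.
\end{theorem}

The range extends past the onset of chaos at $a\approx1.4011$. At $a=1.44$ the optimal constant is $2.24$, whereas $\sup|f'|=2.88$. The extremal lattices have $\epsilon>1$, which the theory of \cite{jj} allows.

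\section{The Fully Chaotic Map}

For $a=2$, Theorem \ref{t1}(b) gives $K=4$, and Theorem \ref{t2}(b) permits $4\rho-1$ to be of order $1/\log N$. We now show that the true order is
$$\xi_N=\frac{\log\log N}{\log N}.$$
The mechanism is as follows. After the state passes near the critical point $0$, its mean can stay near $-1$ for about $\log_4N$ steps, during which the variance may grow. Each such passage, however, costs a factor that is a power of $4\rho-1$.

\subsection{Symmetric coupling}

Fix $\kappa>0$ and consider a network of size at most $N$ with $4\rho\le e^\eta$. Here and below,
$$\eta=\kappa\xi_N,\qquad\Lambda=\log(1/\eta),\qquad J=\lfloor1/(\eta\Lambda)\rfloor.$$
We take $N$ large. In this subsection $C$ denotes absolute constants, and $o(1)$ refers to $N\to\infty$, uniformly in the network and the solution.

We may assume $\sigma_n>0$ for all $n$. Let $z_n,V_n,Y_n$ be the quantities of Sec.~V\,A for $X=u_n$, and let $h_n=1-m_n^2$. Define the \emph{loss} $\ell_n$ by $\sigma_{n+1}=e^{\eta-\ell_n}\sigma_n$. By (\ref{basic}), $z_n\ge4e^{-2\ell_n}$, so $\ell_n\ge0$. For $n\ge1$, (\ref{basic}) also gives $\sigma_n^2\le\rho^2h_n$, so $V_n\ge3/4$. Thus
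\begin{equation}
h_{n+1}=4Y_nh_n,\qquad0<Y_n\le1,\qquad m_n^2\le\tfrac43Y_n\quad(n\ge1), \label{h}
\end{equation}
and the first two relations hold for $n=0$ as well. Call a time $n\ge1$ \emph{deep} if $Y_n<e^{-4J}$.

\begin{lemma}\label{l2}
If $\tau<\tau'$ are consecutive deep times, then $\sum_{\tau<n\le\tau'}\ell_n\ge\Lambda/4-C\log\Lambda$.
\end{lemma}

\begin{proof}
We may assume that the sum is at most $\Lambda$.

\emph{Step 1: the effect of a small loss.} Let $v_n=u_n-m_n$ and $Tv=4e^{-\eta}(Av-\av v)$. The operator $T$ is selfadjoint and $\|T\|\le1$. Let $\varphi_n(v)=-\int_0^v[m_n+r]\,dr$, where the bracket denotes truncation to $[-1,1]$. Then
$$v_{n+1}=e^\eta T\varphi_n(v_n).$$
The function $\varphi_n$ is $1$-Lipschitz, and
$$|\varphi_n(v)-\varphi_k(v)|\le|m_n-m_k||v|,\qquad|\varphi_n(v)+m_nv|\le v^2/2.$$
Put $w=\varphi_n(v_n)=Dv_n$, where $D=-(m_n+u_n)/2$, and
$$E_n=\sigma_n^2-e^{-2\eta}\sigma_{n+1}^2=(\|v_n\|^2-\|w\|^2)+(\|w\|^2-\|Tw\|^2).$$
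Both brackets are nonnegative, and $E_n\le2\ell_n\sigma_n^2$.

Suppose $m_n\le0$. Then $-1/2\le D\le1-|v_n|/2$. The lower bound gives $(1-D)^2\le3(1-D^2)$, so $\|v_n-w\|^2\le3E_n$. The upper bound gives $v_n^2/2\le|v_n-w|$. Since $0\le1-T^2\le1$, we also have $\|(1-T^2)w\|^2\le E_n$. Together these yield
\begin{equation}
\|v_n^2\|+\|(1-T^2)v_n\|+\|v_{n+1}-Tv_n\|\le C(\sqrt{E_n}+\eta\sigma_n). \label{small}
\end{equation}

\emph{Step 2: the stay near $-1$.} Let $t+3$ be the first time after $\tau$ at which $h_n>\eta^2$. By (\ref{h}), $h_{\tau+1}\le4e^{-4J}$, $h_{n+1}\le4h_n$ and $h_{\tau'}\ge1/2$. Hence $\tau+2J\le t+3\le\tau'$ and $h_t>\eta^2/64$. For $t-J\le n\le t+2$ we have
$$0\le1+m_n\le2h_{n-1}\le2\eta^2.$$

Let $\theta=2\Lambda/J$, so that $\eta\le\theta\le3\eta\Lambda^2$. By our assumption on the sum, some $k\in(t-J,t]$ has $\ell_k+\ell_{k+1}\le\theta$. Since $\eta J\le1/\Lambda$, we have $\sigma_n\le2\sigma_k$ for $k\le n\le t+J$. Using (\ref{small}) at $k$ and $k+1$ gives $\|v_{k+2}-v_k\|\le C\sqrt\theta\,\sigma_k$. For $k\le n<t$, the properties of $\varphi_n$ give
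$$\|v_{n+3}-v_{n+1}\|\le e^\eta\big(\|v_{n+2}-v_n\|+2\eta^2\sigma_n\big).$$
Therefore $\|v_{t+2}-v_t\|\le C\sqrt\theta\,\sigma_k$, and
$$E_t+e^{-2\eta}E_{t+1}=\sigma_t^2-e^{-4\eta}\sigma_{t+2}^2\le C\sqrt\theta\,\sigma_k^2.$$
Let $\zeta_j=v_t$ for even $j$ and $\zeta_j=v_{t+1}$ for odd $j$. The last two estimates and (\ref{small}) at $t$ and $t+1$ show that, for all $j$,
\begin{equation}
\|\zeta_j^2\|+\|T\zeta_j-\zeta_{j+1}\|\le C\theta^{1/4}\sigma_k. \label{zeta}
\end{equation}

\emph{Step 3: the departure from $-1$.} Put $\chi_j=\prod_{i<j}(-m_{t+i})$ and $\Delta_j=\|v_{t+j}-\chi_j\zeta_j\|$. Then $|\chi_j|\le1$ and $\Delta_0=0$. Replace $\varphi_{t+j}(v_{t+j})$ first by $\varphi_{t+j}(\chi_j\zeta_j)$ and then by $\chi_{j+1}\zeta_j$. This gives
$$\Delta_{j+1}\le e^\eta\Delta_j+(e^\eta-1)\|\zeta_j\|+\tfrac12\|\zeta_j^2\|+\|T\zeta_j-\zeta_{j+1}\|.$$
Take $j=\min\{\lceil4\Lambda\rceil,\tau'+1-t\}$. By (\ref{zeta}), $\Delta_j\le C\Lambda\theta^{1/4}\sigma_k$. By (\ref{h}), $\chi_j^2\le3^{-j}h_{t+j}/h_t$. Either $3^{-j}\le\eta^4$, or $h_{t+j}=h_{\tau'+1}\le\eta^4$. In both cases $|\chi_j|\le8\eta$, and so
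$$\sigma_{t+j}\le C\Lambda^{3/2}\eta^{1/4}\sigma_k.$$
The losses at the times $k,\dots,t+j-1$ add up to at least $\log(\sigma_k/\sigma_{t+j})$, and all these times lie in $(\tau,\tau']$.
\end{proof}

We now add up the losses. If $\ell_n\le1/4$, Lemma \ref{l1}(ii) gives $Y_n\ge(2e^{-\ell_n}-1)^2\ge e^{-8\ell_n}$. Hence $\log(1/Y_n)\le16J\ell_n$ at every time $n\ge1$ that is not deep. At deep times, Lemma \ref{l1}(iii) gives $\log(1/Y_n)\le\log N+2\ell_n$.

Write $H_n=\sum_{j<n}\ell_j$. By Lemma \ref{l2}, the number of deep times before $n$ is at most
\begin{equation}
(1+o(1))\frac{H_n}{\gamma\Lambda}+O(1),\qquad\gamma=\frac14. \label{count}
\end{equation}
Here and in the next display, $O(1)$ may depend on $N$ and on the solution, but not on $n$. From $h_n\le1$ and (\ref{h}),
$$n\log4+\log h_0\le\sum_{j<n}\log\frac1{Y_j}\le\Gamma H_n+O(1),\qquad\Gamma=16J+(1+o(1))\frac{\log N}{\gamma\Lambda}.$$
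As $N\to\infty$, we have $\eta\Gamma\to\kappa/\gamma$. If $\kappa<\gamma\log4$ and $N$ is large, it follows that
\begin{equation}
\limsup_{n\to\infty}\frac1n\log\sigma_n\le\eta-\frac{\log4}{\Gamma}<0. \label{rate}
\end{equation}

\subsection{Global coupling}

For global coupling, (\ref{count}) holds with $\gamma=1$. To see this, let $\Omega_n=\max u_n-\min u_n$. Since $|x+y|\le2-|x-y|$ on $I$,
$$\Omega_{n+1}\le e^\eta\max_{0\le r\le\Omega_n}r(1-r/2).$$
The right side is a continuous nondecreasing function of $\Omega_n$, and it lies below the diagonal beyond its fixed point $2(1-e^{-\eta})$. So $\Omega_n\le2\eta$ for all large $n$. At all sufficiently late deep times we therefore have
$$e^{-\ell_n}\le\tfrac12\max|m_n+u_n|\le|m_n|+\eta\le2\eta,$$
that is, $\ell_n\ge\Lambda-\log2$. Thus (\ref{rate}) holds for every $\kappa<\log4$.

To show that this is sharp we use asymmetric two-cluster states, as suggested by \cite{pop01,pop02}. Let $1/2<\epsilon<3/4$. Suppose that a fraction $1-q$ of the sites has the value $x$ and the rest have the value $y=x+d$. With $R=4\rho\in(1,2)$ and $\omega=\epsilon q/\rho$, the dynamics is
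\begin{equation}
d'=-Rd(x+d/2),\qquad x'=f(x)+\omega d'. \label{two}
\end{equation}
We look for an orbit of period $n$ on which $x$ starts near $0$, jumps close to $1$ and then to $-1$, and climbs back to $0$.

Put $c=(R-1)/15$ and $r_*=2(1-1/R)<1$, and assume
\begin{equation}
R^{n-1}(R-1)>900,\qquad|x_0|\le\min\{c/4,1-R/2\},\qquad c\le r_0\le r_*,\qquad\omega\ge0. \label{box}
\end{equation}
Define
\begin{align*}
r_1&=Rr_0(x_0+r_0/2), & e_1&=2x_0^2+\omega r_1,\\
r_{j+1}&=Rr_j(1-e_j-r_j/2), & e_{j+1}&=2e_j(2-e_j)+\omega r_{j+1}\qquad(1\le j<n),
\end{align*}
with one modification: any of $e_1,\dots,e_{n-1}$ that exceeds $2/5$ is at once cut off to $2/5$. Set $d_0=r_0$, $(x_1,d_1)=(1-e_1,-r_1)$, and $(x_j,d_j)=(e_j-1,r_j)$ for $2\le j\le n$. These points depend continuously on $(x_0,r_0,\omega)$. They form an orbit of (\ref{two}) if no cutoff occurs. Let $P=\prod_{j=1}^{n-1}(1-e_j)^{-1}$.

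\begin{lemma}\label{l3}
(i) For $1\le j\le n$ we have $0<r_j\le r_*$, $0\le e_j\le4^j(x_0^2+\omega)$, and
$$\frac1{r_j}\le P\Big(\frac{4R^{1-j}}{c^2}+\frac5{R-1}\Big).$$
(ii) If $4^n(x_0^2+\omega)\le1/2$, then $x_n<x_0$. If $4^n(2x_0^2+\omega c^2/4)\ge8$, then $x_n>x_0$.

(iii) If $x_n=x_0$ and $\max\{r_n,c\}=r_0$, then the points form a periodic orbit of (\ref{two}) with $d_j\ne0$.
\end{lemma}

\begin{proof}
(i) By (\ref{box}), $c^2/4\le r_1\le r_0$. The function $Rr(1-r/2)$ increases on $[0,1]$ and fixes $r_*$. By induction, $0<r_j\le r_*$, and $1-e_j-r_j/2\ge1/10$ for $j<n$. The bound on $e_j$ follows from $e_{j+1}\le4e_j+\omega$. The last bound follows by iterating
$$\frac1{r_{j+1}}=\frac1{R(1-e_j)}\Big(\frac1{r_j}+\frac{1/2}{1-e_j-r_j/2}\Big)\le\frac{1/r_j+5}{R(1-e_j)}.$$

(ii) In the first case, $x_n\le-1/2$ by (i). For the second, note that if $e_j=2/5$ for some $j<n$, then $e_{n-1}=2/5$ and $x_n\ge0.28>x_0$. Otherwise write $e_j=1-\cos\vartheta_j$ with $0\le\vartheta_j<1$ for $j<n$. The recursion gives $\vartheta_{j+1}\ge2\vartheta_j$, and $\vartheta_1\ge\sqrt{2e_1}\ge2^{2-n}$. Then $\vartheta_{n-1}\ge1$, a contradiction.

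(iii) As just seen, $x_n=x_0$ excludes a cutoff. Then $e_{j+1}\ge3e_j$, so $\sum_{j<n}e_j\le3/5$ and $P\le5/2$. By (i) and (\ref{box}), $1/r_n<15/(R-1)=1/c$. Hence $r_n=r_0$.
\end{proof}

Both initial values $x_0$ and $x_0+r_0$ lie in $(-1,1)$ by (\ref{box}). We find periodic orbits with the Poincar\'e--Miranda theorem \cite{kulpa}. It states that a continuous map from a box in $\mathbf R^k$ to $\mathbf R^k$ has a zero if, for each $i$, its $i$th component is $\le0$ on one face perpendicular to the $i$th axis and $\ge0$ on the opposite face.

Let $R=1+\kappa\xi_N$ with $\kappa>\log4$. Take $q=1/N$, so that $\omega\le3/N$, and $n=\lfloor\log_4(N/6)\rfloor$. Then
$$R^{n-1}(R-1)=(\log N)^{\kappa/\log4-1+o(1)}\to\infty.$$
For large $N$, (\ref{box}) therefore holds on the rectangle $0\le x_0\le2^{1-n}$, $c\le r_0\le r_*$. By Lemma \ref{l3}(ii), $x_n-x_0$ has opposite signs on the two faces in $x_0$. The function $r_0-\max\{r_n,c\}$ is $\le0$ at $r_0=c$ and $\ge0$ at $r_0=r_*$. Lemma \ref{l3}(iii) now provides an unsynchronized periodic solution. Together with (\ref{rate}), this proves:

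\begin{theorem}\label{t4}
Let $f(x)=1-2x^2$ and fix $\kappa>0$. The following hold for all sufficiently large $N$.

(a) If $\kappa<\frac14\log4$, every lattice (\ref{cml}) of size at most $N$ with $4\rho\le1+\kappa\xi_N$ synchronizes globally.

(b) For global coupling the same is true if $\kappa<\log4$.

(c) If $\kappa>\log4$, the globally coupled lattice with $N$ sites and $4(1-\epsilon)=1+\kappa\xi_N$ has an unsynchronized periodic solution.
\end{theorem}

In particular, let $\epsilon_N$ be the infimum of those $\epsilon_0$ for which $N$ globally coupled maps synchronize globally at every $\epsilon\in[\epsilon_0,1]$. Then
$$\epsilon_N=\frac34-\Big(\frac{\log2}2+o(1)\Big)\frac{\log\log N}{\log N}.$$

\subsection{Attracting clusters}

One might still expect the local condition $\epsilon>1/2$ to give synchronization from \emph{almost every} initial state. We show that it does not. The idea is that of creating sinks near a homoclinic tangency \cite{newhouse}, with the cluster fraction $q$ as the parameter.

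Fix $\epsilon\in(1/2,3/4)$ and let $n$ be large. Constants $C$ may now depend on $\epsilon$. We use the construction above on the box
$$|x_0|\le n^24^{-n},\qquad c\le r_0\le r_*,\qquad0\le\omega\le32c^{-2}4^{-n},$$
with $q=\rho\omega/\epsilon$ as a real parameter. Lemma \ref{l3}(i) gives $e_j\le\min\{2/5,C4^{j-n}\}$ for $j<n$. Hence $P\le C$ and $r_j\ge1/C$.

Put $y_j=x_j+d_j$. For $1\le j\le n-C$ we have $e_j\le1-r_*$, and so
$$R|y_j|=R(1-e_j-r_j)\le(1-r_j/2)\,r_{j+1}/r_j.$$
Also $|x_j|,|y_j|\le1$ for all $j<n$. Taking products over $0\le j<n$, we get
\begin{equation}
\prod R|y_j|\le Ce^{-n/C},\qquad\prod4|x_j|=4^n|x_0|/P\le n^2. \label{mult}
\end{equation}

In the coordinates $(x,y)$, the Jacobian of (\ref{two}) at the $j$th point is
$$A_2\begin{pmatrix}-4x_j&0\\0&-4y_j\end{pmatrix},\qquad A_2=\begin{pmatrix}1-\epsilon q&\epsilon q\\ \epsilon(1-q)&\rho+\epsilon q\end{pmatrix}.$$
The matrix $A_2$ is nonnegative, with eigenvalues $1$ and $\rho$. Let $\mathcal M$ be the ordered product of the $n$ Jacobians, and expand its trace as a sum over closed paths on the two indices.

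The path that stays at the first index contributes $(1-\epsilon q)^n\prod(-4x_j)$. On the faces $x_0=\pm n^24^{-n}$ this term has opposite signs and modulus at least $n^2/C$. The path that stays at the second index contributes $o(1)$ by (\ref{mult}). All other paths together contribute, in modulus, at most
$$4^n\big[1+\rho^n-(1-\epsilon q)^n-(\rho+\epsilon q)^n\big]\le4^nnq\le Cn.$$
Thus $\operatorname{tr}\mathcal M$ has opposite signs on the faces in $x_0$. By Lemma \ref{l3}(ii), $x_n-x_0$ has opposite signs on the faces in $\omega$. The faces in $r_0$ are treated as before. The Poincar\'e--Miranda theorem and Lemma \ref{l3}(iii) give a periodic orbit with $0<q<1$ and $\operatorname{tr}\mathcal M=0$.

By (\ref{mult}),
$$|\det\mathcal M|=\prod4|x_j|\cdot\prod R|y_j|\le Cn^2e^{-n/C},$$
so both eigenvalues of $\mathcal M$ lie inside the unit circle for large $n$. In the full lattice, the remaining perturbations are spanned by those supported in one cluster and having sum zero. Their multipliers have moduli $\prod R|x_j|\le n^2\rho^n$ and $\prod R|y_j|$, which are also less than one.

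Fix such an $n$. By the implicit function theorem, the orbit and these strict inequalities persist on an open interval of values of $q$. That interval contains a multiple of $1/N$ for every large $N$. We arrive at the last result.

\begin{theorem}\label{t5}
Let $f(x)=1-2x^2$ and $1/2<\epsilon<3/4$. For all sufficiently large $N$, the globally coupled lattice with $N$ sites has an asymptotically stable periodic orbit that is not synchronized. In particular, a nonempty open set of initial states in $[-1,1]^N$ does not synchronize.
\end{theorem}

This does not conflict with the simulations in \cite{jj}, since the basins may be very small and the required $N$ very large.

\section{Conclusion}

Following the mean together with the variance replaces $\sup|f'|$ by $K(f)$ in the global synchronization criterion, on every graph. On a compact interval the gain is strict unless the maximal slope persists along an orbit. For the quadratic map the new constant is optimal when $1\le a\le1.44$. At $a=2$ the best possible gain has order $\log\log N/\log N$. For global coupling the threshold tends to $3/4$, even if synchronization is required only from almost every initial state.

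Several points remain open. We have only bounds on the optimal constant for $1.44<a<2$. The restriction to $0\le\epsilon\le1$ may allow a smaller constant than that of Theorem \ref{t3}. For general graphs, Theorem \ref{t4} determines the coefficient of $\xi_N$ only within a factor of four. Finally, our criteria use only $\rho$ and the size of the network, so they do not supersede arguments designed for particular small rings \cite{lw02,lw11}.

\end{document}
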